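\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sw}[1]{{}_{(#1)}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\act}{\!\cdot\!}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\swapnumbers
\newtheorem{statement}{}

\begin{document}

\title[Cyclic relations with contramodule coefficients]{A short proof of the cyclic relations for Hopf-cyclic homology with contramodule coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brzezi\'nski's theorems on the Hopf-cyclic (co)homology of module coalgebras and module algebras with coefficients in stable anti-Yetter-Drinfeld contramodules are given a short common proof. Once the cyclic operator is known to be well defined and to have the right order, no axiom of the coefficients is needed again.
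\end{abstract}
\maketitle

\begin{statement} {\bf Introduction.}
Brzezi\'nski \cite{Brz} showed that stable anti-Yetter-Drinfeld contramodules can serve as coefficients in Hopf-cyclic theory, alongside the modules of \cite{HKRS}, \cite{JS}. He checks the cyclic relations on cochains. Later treatments derive them from distributive laws \cite{BS} (in para-cyclic form), or from centres of bimodule categories and trace functors \cite{HKS}, \cite{KS}, \cite{Kow}. The relations that take work are those in which a (co)product or a (co)unit crosses the end of a tensor power, since this is where the contramodule acts. The purpose of this note is to avoid that work by proving $t^{n+1}=\id$ {\em first}. An operation can then be carried from the last place to the first by moving it backwards through the places in between, and on this route it never meets the contramodule.

Throughout, $H$ is a Hopf algebra over a field $k$, with counit $\eps_H$ and bijective antipode $S$. Coproducts are written $h\sw1\ot h\sw2$. Tensor products of left $H$-modules carry the diagonal action, $V^{\ot 0}=k$ is the trivial module, and the factors of a tensor power are numbered from $0$. Precomposition with a map $u$ is denoted by $u^*$.
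\end{statement}

\begin{statement} {\bf Anti-Yetter-Drinfeld contramodules.}
Let $M$ be a left $H$-module with a linear map $\alpha:\Hom(H,M)\to M$. We write $\alpha_g F(g)$ for $\alpha(F)$, so that $g$ is a bound variable. Following \cite{Brz}, $M$ is a {\em stable left-right anti-Yetter-Drinfeld contramodule} if $\alpha_g(\eps_H(g)m)=m$ and
\begin{align}
\alpha_g\alpha_{g'}\,G(g\ot g')&=\alpha_g\,G(g\sw1\ot g\sw2), \label{ass}\\
h\act\alpha_g F(g)&=\alpha_g\big(h\sw2\act F(S(h\sw3)\,g\,h\sw1)\big), \label{ayd}\\
\alpha_g(g\act m)&=m, \label{stab}
\end{align}
for all $G\in\Hom(H\ot H,M)$, $F\in\Hom(H,M)$, $h\in H$ and $m\in M$. In the {\em left-left} version, $G(g\ot g')$ in \eqref{ass} is replaced by $G(g'\ot g)$, and the argument of $F$ on the right of \eqref{ayd} by $S^{-1}(h\sw1)\,g\,h\sw3$. Thus left-left over $H$ means left-right over the co-opposite Hopf algebra $H^{\cop}$, whose antipode is $S^{-1}$.

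\begin{lemma}\label{rot}
Let $M$ be a stable left-right anti-Yetter-Drinfeld contramodule and $V$ a left $H$-module. For every $n\geq 0$, the formula
$$
(tf)(v\ot w)=\alpha_g f(w\ot g\act v),\qquad v\in V,\ w\in V^{\ot n},
$$
defines an operator $t$ on $\Hom_H(V^{\ot n+1},M)$, and $t^{n+1}=\id$.
\end{lemma}

\begin{proof}
By \eqref{ayd}, the $H$-linearity of $f$ and the antipode axiom,
\begin{align*}
h\act(tf)(v\ot w)&=\alpha_g f\big(h\sw2\act w\ot h\sw3S(h\sw4)\,g\,h\sw1\act v\big)\\
&=\alpha_g f(h\sw2\act w\ot gh\sw1\act v)=(tf)(h\sw1\act v\ot h\sw2\act w),
\end{align*}
so $tf$ is $H$-linear. Next, for $1\leq p\leq n+1$,
$$
(t^pf)(x\ot y)=\alpha_g f(y\ot g\act x),\qquad x\in V^{\ot p},\ y\in V^{\ot n+1-p}.
$$
Indeed, this is the definition if $p=1$, and the step from $p\leq n$ to $p+1$ is \eqref{ass}:
$$
(t^{p+1}f)(v\ot x\ot y)=\alpha_g\alpha_{g'}f(y\ot g\act v\ot g'\act x)=\alpha_g f\big(y\ot g\act(v\ot x)\big).
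$$
For $p=n+1$ we obtain $(t^{n+1}f)(x)=\alpha_g(g\act f(x))=f(x)$, by \eqref{stab}.
\end{proof}
\end{statement}

\begin{statement} {\bf Cyclic objects.}
A {\em cyclic object} in a category consists of objects $X_n$, $n\geq0$, with faces $d_i:X_n\to X_{n-1}$ (for $n\geq 1$), degeneracies $s_i:X_n\to X_{n+1}$, where $0\leq i\leq n$, and maps $t:X_n\to X_n$. These satisfy the simplicial identities
\begin{equation}\label{simp}
\begin{aligned}
d_id_j&=d_{j-1}d_i &&(i<j),\\
s_is_j&=s_{j+1}s_i &&(i\leq j),
\end{aligned}
\qquad
d_is_j=\begin{cases}
s_{j-1}d_i & (i<j),\\
\id & (i=j,\,j+1),\\
s_jd_{i-1} & (i>j+1),
\end{cases}
\end{equation}
and, on $X_n$ and for $0\leq i<n$,
\begin{equation}\label{cyc}
td_i=d_{i+1}t,\quad ts_i=s_{i+1}t,\quad d_0t=d_n,\quad s_0t=t^2s_n,\quad t^{n+1}=\id;
\end{equation}
see \cite[Section~6.1]{Lod}. A {\em cocyclic object} is a cyclic object in the opposite category. In the next lemma, a form of Connes' cyclic duality \cite{Con}, the last face is missing from the data and an extra degeneracy $s_{-1}$ is given instead.

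\begin{lemma}\label{close}
In any category, let $d_i:X_n\to X_{n-1}$, $0\leq i<n$, and $s_j:X_n\to X_{n+1}$, $-1\leq j\leq n$, satisfy \eqref{simp} for indices in these ranges. Suppose that $t:X_n\to X_n$ satisfies $t^{n+1}=\id$ and, on $X_n$,
\begin{equation}\label{shift}
td_i=d_{i+1}t\quad(0\leq i<n-1),\qquad ts_j=s_{j+1}t\quad(-1\leq j<n).
\end{equation}
Then setting $d_n:=d_0t$ on $X_n$ and discarding $s_{-1}$ gives a cyclic object.
\end{lemma}

\begin{proof}
All composites below start at $X_n$. Iterating \eqref{shift} gives $d_{n-1}t^{n-1}=t^{n-1}d_0$ and $s_n=s_nt^{n+1}=t^{n+1}s_{-1}$. Since $t^{m+1}=\id$ on every $X_m$,
$$
td_{n-1}=td_{n-1}t^{n+1}=t^nd_0t^2=d_nt,\qquad ts_n=t^{n+2}s_{-1}=s_{-1}.
$$
Hence also $t^2s_n=ts_{-1}=s_0t$, and \eqref{cyc} holds. The only identities in \eqref{simp} that were not assumed are those containing a last face, and they follow at once:
\begin{align*}
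d_{n+1}s_n&=d_0ts_n=d_0s_{-1}=\id,\\
d_{n+1}s_j&=d_0ts_j=d_0s_{j+1}t=s_jd_0t=s_jd_n &&(0\leq j<n),\\
d_id_n&=d_id_0t=d_0d_{i+1}t=d_0td_i=d_{n-1}d_i &&(0\leq i<n,\ n\geq2).
\end{align*}
The last line uses $d_id_0=d_0d_{i+1}$. For $i<n-1$ this is a hypothesis, and for $i=n-1$ it is the case $i=0$ of that same line.
\end{proof}
\end{statement}

\begin{statement} {\bf Hopf-cyclic homology of module coalgebras.}
Let $C$ be a left $H$-module coalgebra, that is, a coalgebra and a left $H$-module whose coproduct $\Delta_C$ and counit $\eps_C$ are $H$-linear. On $C_n^H(C,M)=\Hom_H(C^{\ot n+1},M)$ consider the operators of \cite{Brz},
\begin{align*}
(d_if)(c^0,\ldots,c^{n-1})&=f(c^0,\ldots,\Delta_C(c^i),\ldots,c^{n-1}),\qquad 0\leq i<n,\\
(d_nf)(c^0,\ldots,c^{n-1})&=\alpha_g f(c^0\sw2,c^1,\ldots,c^{n-1},g\act c^0\sw1),\\
(s_jf)(c^0,\ldots,c^{n+1})&=\eps_C(c^{j+1})f(c^0,\ldots,c^j,c^{j+2},\ldots,c^{n+1}),\qquad 0\leq j\leq n,\\
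(tf)(c^0,\ldots,c^n)&=\alpha_g f(c^1,\ldots,c^n,g\act c^0).
\end{align*}

\begin{theorem}[{\cite[Theorem~1]{Brz}}]\label{coalg}
If $M$ is a stable left-right anti-Yetter-Drinfeld contramodule, then these operators are well defined and make $C_*^H(C,M)$ a cyclic module.
\end{theorem}

\begin{proof}
Let $\Delta_i$ and $\eps_i$ be the $H$-linear maps that apply $\Delta_C$ and $\eps_C$ to the $i$-th factor of a tensor power. Then $d_i=\Delta_i^*$ for $i<n$ and $s_j=\eps_{j+1}^*$, and we put $s_{-1}=\eps_0^*$. For these operators \eqref{simp} does not involve $\alpha$. It says that $\Delta_C$ is coassociative and counital, and that operations on different factors commute.

By Lemma~\ref{rot}, $t$ is well defined and $t^{n+1}=\id$. For any $H$-linear $u:C^{\ot p}\to C^{\ot q}$ with $p,q\geq0$,
$$
t\circ(u\ot\id_C)^*=(\id_C\ot u)^*\circ t,
$$
because both sides send $f$ to the map $c\ot w\mapsto\alpha_g f(u(w)\ot g\act c)$. The cases $u=\Delta_i$ and $u=\eps_{j+1}$ are exactly \eqref{shift}. Finally, the formula for $d_n$ reads $d_n=d_0t$, so Lemma~\ref{close} applies.
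\end{proof}
\end{statement}

\begin{statement} {\bf Hopf-cyclic cohomology of module algebras.}
Let $A$ be a left $H$-module algebra, that is, an algebra and a left $H$-module whose product and unit are $H$-linear. Put $C^n_H(A,M)=\Hom_H(A^{\ot n+1},M)$. The operators of \cite{Brz} with values in $C^n_H(A,M)$ are
\begin{align*}
(\delta_if)(a^0,\ldots,a^n)&=f(a^0,\ldots,a^ia^{i+1},\ldots,a^n),\qquad 0\leq i<n,\\
(\delta_nf)(a^0,\ldots,a^n)&=\alpha_g f\big((g\act a^n)a^0,a^1,\ldots,a^{n-1}\big),\\
(\sigma_jf)(a^0,\ldots,a^n)&=f(a^0,\ldots,a^j,1_A,a^{j+1},\ldots,a^n),\qquad 0\leq j\leq n,\\
(\tau f)(a^0,\ldots,a^n)&=\alpha_g f(g\act a^n,a^0,\ldots,a^{n-1}).
\end{align*}

\begin{theorem}[{\cite[Theorem~2]{Brz}}]\label{alg}
If $M$ is a stable left-left anti-Yetter-Drinfeld contramodule, then these operators are well defined and make $C^*_H(A,M)$ a cocyclic module.
\end{theorem}

\begin{proof}
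Let $\mu_i$ multiply the factors $i$ and $i+1$, and let $\eta_i$ insert $1_A$ as the $i$-th factor. These maps are $H$-linear, $\delta_i=\mu_i^*$ for $i<n$, $\sigma_j=\eta_{j+1}^*$, and we put $\sigma_{-1}=\eta_0^*$. As $A$ is associative and unital, these operators satisfy \eqref{simp} in the category opposite to that of vector spaces.

Reversing the order of the tensor factors turns the diagonal action of $H$ into that of $H^{\cop}$, and $\tau$ into the operator $t$ of Lemma~\ref{rot} for $H^{\cop}$. So $\tau$ is well defined and $\tau^{n+1}=\id$. For any $H$-linear $u:A^{\ot p}\to A^{\ot q}$,
$$
(u\ot\id_A)^*\circ\tau=\tau\circ(\id_A\ot u)^*,
$$
because both sides send $f$ to the map $w\ot a\mapsto\alpha_g f(g\act a\ot u(w))$. The cases $u=\mu_i$ and $u=\eta_{j+1}$ are \eqref{shift} in the opposite category. Since $\delta_n=\tau\delta_0$, Lemma~\ref{close} in that category gives the claim.
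\end{proof}
\end{statement}

\begin{statement} {\bf Final remarks.}
The ingredients of the proof are not new. The two calculations of Lemma~\ref{rot} are those of \cite{Brz}, and what they establish is part of the statement of Theorem~\ref{coalg}. Lemma~\ref{close} combines cyclic duality with the known redundancy in the presentation of the cyclic category \cite[Section~6.1]{Lod}. Duality is used in Hopf-cyclic theory in \cite{KR} and \cite{BS}, and the latter also starts from the bar construction. The closest argument is that of \cite[Propositions~3.4, 3.8 and~3.9]{HKS}. It too defines the last face as $d_0t$ and uses $s_{-1}$, and it observes that the simplicial identities for the last face follow formally.

What is saved here is every calculation with the coefficients beyond Lemma~\ref{rot}. In \cite{Brz}, the relations $td_{n-1}=d_nt$, $d_{n+1}s_n=\id$ and $\tau\delta_n=\delta_{n-1}\tau$ are each derived from the contramodule axioms, as is an auxiliary bimodule structure on $\Hom(A,M)$. To apply \cite{HKS} one first shows, as in \cite[Section~3]{KS}, that $\Hom_H(-,M)$ is a symmetric contratrace. This requires isomorphisms that transpose two arbitrary modules, are natural in both, and satisfy hexagon, unit and symmetry conditions. The relation $td_{n-1}=d_nt$ then comes from the hexagon and from naturality in the module being moved. Above, it comes from $t^{n+1}=\id$. No trace is constructed, no (co)product is ever taken past $\alpha$, and each of \eqref{ass}--\eqref{stab} is invoked exactly once for the two theorems together.

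The axiom $\alpha_g(\eps_H(g)m)=m$ is not invoked at all. The proofs also remain valid over any commutative ring $k$, and that of Theorem~\ref{coalg} does not need $S$ to be bijective.
\end{statement}

\end{document}
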